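\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{question}{Question}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{}^{C\!}D_{0+}^{\alpha}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Necessary and sufficient conditions for linearized instability\\ of fractional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the linear part $A$ of a Caputo equation of order $\alpha$ in a Banach space forces an equilibrium to be unstable. Let
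$$\Sigma=\left\{\Re\lambda^{1/\alpha}:\lambda\in\sigma(A)\setminus\{0\},\ |\arg\lambda|<\frac{\alpha\pi}{2}\right\}.$$
We prove that the equilibrium is unstable for every perturbation $f(t,x)=o(\|x\|)$ if and only if $\Sigma$ is neither empty nor an interval $(0,\sigma_*]$. No Lipschitz condition is required. If $f(t,x)=O(\|x\|^{1+q})$ for some $q>0$, then $\Sigma\neq\emptyset$ already implies instability, and no weaker bound on $\|f\|$ has this property. The results include the parabolic case $\alpha=1$.
\end{abstract}

\section{Introduction}
Linearization is the usual first step in deciding whether an equilibrium of a fractional differential equation is stable. The spectral criterion for linear systems in $\R^d$ goes back to Matignon \cite{Matignon}, and its extension to nonlinear systems is due to Cong, Doan, Siegmund and Tuan \cite{CDST0,CDST}. Time-fractional partial differential equations raise the same problem in infinite dimensions, see \cite{VZ,ACK}.

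We consider the equation
\begin{equation}\label{main}
\D x(t)=Ax(t)+f(t,x(t))
\end{equation}
in a real Banach space $X$. Here $0<\alpha<1$ and $A$ generates a $C_0$-semigroup. We also allow $\alpha=1$, in which case the semigroup is assumed to be analytic. The map $f:\R_{\ge0}\times X\to X$ is continuous and
\begin{equation}\label{small}
f(t,0)=0,\qquad \sup_{t\ge0}\|f(t,x)\|=o(\|x\|)\quad\text{as }x\to0.
\end{equation}
The main theorem of \cite{CDST} concerns $X=\R^d$ and an autonomous $f$ whose Lipschitz constant $\ell_f(r)$ on the ball $\|x\|\le r$ tends to $0$ with $r$. It says that the trivial solution is unstable whenever $\sigma(A)$ meets
\[
\Lambda_\alpha^u:=\left\{\lambda\in\C\setminus\{0\}:|\arg\lambda|<\frac{\alpha\pi}{2}\right\}.
\]
Ahmad, Cygan and Karch \cite{ACK} obtained an instability theorem in Banach spaces. They assume in addition that a spectral value in $\Lambda_\alpha^u$ controls the growth of the linear solution operators, and they verify this in special cases, such as matrices and Laplacians perturbed by a constant matrix.

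For $\alpha=1$ two sufficient conditions are classical. Unstable spectrum implies instability if the spectrum has a gap, or if $f=O(\|x\|^{1+q})$ with $q>0$; see \cite[Chapter VII]{DK}, \cite[Section 5.1]{Henry} and \cite{SS}. Some extra condition is needed. Slyusarchuk \cite{Sly} found a linearly unstable equation that is stabilized by perturbations $\|f(t,x)\|\le\eps\|x\|$ with $\eps$ arbitrarily small. Rodrigues and Sol\`a-Morales \cite{RSM} stabilized an unstable linear map by a remainder of size $\|x\|\,|\log\|x\||^{-c}$. These examples use specially built operators and do not locate the boundary between the two behaviours. This leaves the following question, which in discrete time goes back to Gallay, Texier and Zumbrun \cite[Section 1.2 and Problem 1.4(a)]{GTZ}.

\begin{question}
(i) For which operators $A$ is the trivial solution of \eqref{main} unstable for all $f$ satisfying \eqref{small}?

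(ii) Which bounds on $\|f\|$ guarantee instability for all $A$ with $\sigma(A)\cap\Lambda_\alpha^u\ne\emptyset$?
\end{question}

In this paper we answer both parts. The answer to (i) is a spectral gap condition (Theorem \ref{thm1}), and the answer to (ii) is a power bound (Theorem \ref{thm2}). For $X=\R^d$ we recover the theorem of \cite{CDST} without its Lipschitz and autonomy assumptions, together with a converse. To our knowledge, the two necessity statements are new even for $\alpha=1$.

Sufficiency is proved by adapting the weighted Lyapunov--Perron argument of \cite{CDST} and the bootstrap argument of \cite{Henry,SS}. Most of the work goes into stabilizing an \emph{arbitrary} operator without a gap. Our perturbation first accelerates a growing solution until it points in a known direction. It then steers the solution through approximate eigenvectors whose growth rates decrease to zero. This perturbation depends on time; Remark \ref{rem:aut} says what we can prove for autonomous ones. Passing between directions of different growth by small perturbations is in the spirit of Millionshchikov's rotation method \cite{Mil}. From \cite{RSM} we take the idea of using different perturbations on different spherical shells and, in Theorem \ref{thm2}, the use of Kakutani's weighted shifts.

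Section 2 collects the linear estimates that we need. Section 3 contains the two theorems, their proofs and some remarks.

We use the following notation. Spectra refer to the complexification $X_\C$, normed by $\|v\|=\max_{|\zeta|=1}\|\Re(\zeta v)\|$. Powers are principal branches, $*$ is convolution on $[0,t]$, and $\widehat g$ is the Laplace transform of $g$. We put
\[
\cZ(A):=\{s\in\C:\Re s\ge0,\ s^\alpha\in\sigma(A)\},\qquad \Sigma:=\{\Re s:s\in\cZ(A)\}\setminus\{0\}.
\]
Thus $\Sigma\ne\emptyset$ exactly when $\sigma(A)\cap\Lambda_\alpha^u\neq\emptyset$. A complex Banach space is covered by regarding it as real, which does not change $\Sigma$. Finally, $\psi(u):=\min\{1,\max\{0,u\}\}$ and $\sat(u):=\min\{1,\max\{-1,u\}\}$.

\section{Preliminaries}
\subsection{Fractional differential equations}
Let $I^\alpha$ be convolution with $t^{\alpha-1}/\Gamma(\alpha)$. For piecewise continuous $g$, a \emph{solution} of $\D x=Ax+g$, $x(0)=x_0$, is a continuous function $x$ such that $I^\alpha x(t)\in D(A)$ and $x=x_0+AI^\alpha x+I^\alpha g$. A bounded linear term may be moved freely between $A$ and $g$, and our assumptions on $A$ are invariant under bounded perturbations.

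\begin{definition}
The trivial solution of \eqref{main} is \emph{stable} if to each $\eps>0$ corresponds a $\delta>0$ with the following property: every $x_0$ with $\|x_0\|<\delta$ is the initial value of a solution on $\R_{\ge0}$, and all solutions starting at $x_0$ remain in the ball $\|x\|\le\eps$. Otherwise it is \emph{unstable}.
\end{definition}

There are $\vartheta\in(\pi/2,\pi)$ and $r_0\ge1$ such that
\begin{equation}\label{res}
s^\alpha\notin\sigma(A),\quad \|(s^\alpha-A)^{-1}\|\le C|s|^{-\alpha}\qquad\text{for }|s|\ge r_0,\ |\arg s|\le\vartheta.
\end{equation}
For $\alpha<1$ this follows from the Hille--Yosida estimate if $\alpha\vartheta<\pi/2$. For $\alpha=1$ it follows from analyticity. In particular $\cZ(A)$ is compact, and $\sigma_*:=\max\Sigma$ exists if $\Sigma\ne\emptyset$. Let $\mathcal C$ be the upward oriented boundary of the region in \eqref{res}, and set
\[
S(t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}s^{\alpha-1}(s^\alpha-A)^{-1}ds,\qquad
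R(t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}(s^\alpha-A)^{-1}ds.
\]
We use the following standard facts, see \cite[Sections 1 and 2]{Pruss} and \cite[Section 2]{ACK}. The family $S$ is strongly continuous with $S(0)=I$, and $\|R(t)\|\le Ct^{\alpha-1}$ on $(0,1]$. For large $\Re s$, the Laplace transforms of $S$ and $R$ are $s^{\alpha-1}(s^\alpha-A)^{-1}$ and $(s^\alpha-A)^{-1}$. The linear problem has the unique solution
\begin{equation}\label{voc}
x(t)=S(t)x_0+(R*g)(t).
\end{equation}

We call a continuous map $F:\R_{\ge0}\times X\to X$ \emph{regular} if, uniformly in $t$, it has at most linear growth in $x$ and is Lipschitz in $x$ on bounded sets. By Picard iteration in \eqref{voc} and Gronwall's inequality, equations with regular nonlinearities have unique global solutions. The same is true if the bounds are only uniform on compact time intervals.

\subsection{Mittag-Leffler operators}
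The results of this subsection also apply to the complex scalar equation with $A=\lambda$. In that case $S(t)=E_\alpha(\lambda t^\alpha)$ and $R(t)=t^{\alpha-1}E_{\alpha,\alpha}(\lambda t^\alpha)$ are Mittag-Leffler functions.

\begin{lemma}\label{kernel}
(i) Let $\gamma\ge0$ and $\cZ(A)\subset\{\Re s<\gamma\}$. Then
\begin{equation}\label{growth}
\sup_{t\ge0}e^{-\gamma t}\|S(t)\|<\infty,\qquad\int_0^\infty e^{-\gamma t}\|R(t)\|\,dt<\infty,
\end{equation}
and $\widehat R(s)=(s^\alpha-A)^{-1}$ for $\Re s\ge\gamma$.

(ii) Let $0<\gamma<\sigma_*$ and $\gamma\notin\Sigma$. Let $\Pi$ be the Riesz projection of the spectral set $\{s^\alpha:s\in\cZ(A),\ \Re s>\gamma\}$, let $A_u$ be the part of $A$ in its range, and put $Q=A_u^{1/\alpha}$, $\Pi_1=A_u^{1/\alpha-1}\Pi$. Then \eqref{growth} holds with $S,R$ replaced by
\[
S_0(t):=S(t)-\tfrac1\alpha e^{tQ}\Pi,\qquad R_0(t):=R(t)-\tfrac1\alpha e^{tQ}\Pi_1.
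\]

(iii) In the scalar case $\lambda=(i\theta)^\alpha$, $\theta\in\R\setminus\{0\}$, the function $S$ is bounded and $R(t)=\kappa e^{i\theta t}(1+k(t))$, where $\kappa=(i\theta)^{1-\alpha}/\alpha$ and $k\in L^1(\R_{\ge0})$.
\end{lemma}
\begin{proof}
Only $t\ge1$ needs attention. Suppose that $\gamma>0$ and that the line $\Re s=\gamma$ misses $\cZ(A)$. Then $\mathcal C$ can be replaced by two contours. The first lies in a half-plane $\Re s\le\gamma_-<\gamma$ and agrees with $\mathcal C$ far out, so it contributes $O(e^{\gamma_-t})$. The second is closed and surrounds $\cZ(A)\cap\{\Re s>\gamma\}$. It is absent in (i). In (ii), the substitution $\lambda=s^\alpha$ shows that it contributes the subtracted terms.

If $\gamma=0$ in (i), then $\cZ(A)=\emptyset$. By compactness, $(s^\alpha-A)^{-1}$ exists and is bounded on a closed sector $|\arg s|\le\vartheta'$ with $\pi/2<\vartheta'\le\vartheta$. We integrate over its boundary and get $\|S(t)\|\le Ct^{-\alpha}$. The integral of $e^{st}$ over this boundary vanishes, and $\|(s^\alpha-A)^{-1}+A^{-1}\|\le C|s|^\alpha$. Hence $\|R(t)\|\le Ct^{-1-\alpha}$. The formula for $\widehat R$ follows by analytic continuation and continuity. In (iii), the same deformation crosses just the simple pole $s=i\theta$, with residues $e^{i\theta t}/\alpha$ and $\kappa e^{i\theta t}$.
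\end{proof}

Fix $K:=r_0^\alpha$. By \eqref{res}, $\cZ(A-K)=\emptyset$. For bounded $B$, denote the solution operators of $A+B-K$ by $S_B^K,R_B^K$. Put $\iota_0:=(2\|R_0^K\|_{L^1})^{-1}$ and $p:=\sum_{n\ge0}\iota_0^n\|R_0^K\|^{*(n+1)}\in L^1(\R_{\ge0})$. Iterating \eqref{voc} gives
\begin{equation}\label{majorant}
\|S_B^K(t)\|\le C,\qquad\|R_B^K(t)\|\le p(t)\qquad\text{whenever }\|B\|\le\iota_0,
\end{equation}
with $C$ and $p$ independent of $B$.

A fractional equation cannot be restarted at a later time. The next lemma is our substitute for restarting.

\begin{lemma}\label{history}
Let $\gamma$ be as in Lemma \ref{kernel}(i). Suppose that $\D x=Ax+g$ and that $\|x\|,\|g\|\le M$ on $[0,t_0]$. Then
\[
\Big\|x(t)-\int_{t_0}^tR(t-u)g(u)\,du\Big\|\le CMe^{\gamma(t-t_0)}\qquad(t\ge t_0),
\]
where $C$ depends only on $A,\alpha,\gamma$.
\end{lemma}
\begin{proof}
Let $y$ solve $\D y=(A-K)y+(Kx+g)1_{[0,t_0]}$ with $y(0)=x(0)$. Then $y=x$ on $[0,t_0]$, and $\|y\|\le CM$ on $\R_{\ge0}$ by \eqref{majorant}. Subtracting the equations gives $x-y=R*\big((g+Ky)1_{(t_0,\infty)}\big)$. Now apply \eqref{growth}.
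\end{proof}

\section{Instability and Stabilization of Fractional Differential Equations}
Our two main results are as follows.

\begin{theorem}\label{thm1}
The trivial solution of \eqref{main} is unstable for every continuous $f$ satisfying \eqref{small} if and only if
\begin{equation}\label{gap}
\Sigma\ne\emptyset\qquad\text{and}\qquad\Sigma\ne(0,\sigma_*].
\end{equation}
If \eqref{gap} fails, a stabilizing $f$ can be chosen globally Lipschitz in $x$ on each compact time interval, so that all solutions are unique and global.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\omega:\R_{\ge0}\to\R_{\ge0}$ be nondecreasing.
\begin{itemize}
\item[(i)] Suppose that $\omega(r)=O(r^q)$ as $r\to0$ for some $q>0$. If $\sigma(A)\cap\Lambda_\alpha^u\ne\emptyset$ and $\|f(t,x)\|\le\omega(\|x\|)\|x\|$, then the trivial solution of \eqref{main} is unstable.
\item[(ii)] Suppose that there is no such $q$. Then there are a bounded operator $A$ on $\ell^2$ with $\sigma(A)\cap[1,\infty)\ne\emptyset$ and an autonomous $f\in C^1(\ell^2;\ell^2)$ with
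\[
f(0)=0,\qquad Df(0)=0,\qquad\ell_f(r)\le\omega(r)\quad(r>0),
\]
such that the trivial solution of \eqref{main} is stable for every $\alpha\in(0,1]$.
\end{itemize}
\end{theorem}

We begin with the two instability statements. We then reduce stabilization to the construction of perturbations that keep solutions bounded, and carry out this construction when $\Sigma=(0,\sigma_*]$.

\medskip\noindent{\bf Two sufficient conditions for instability}

\begin{proposition}\label{suff1}
Assume \eqref{small} and \eqref{gap}, and let $\gamma,\Pi$ be as in Lemma \ref{kernel}(ii). For each $a>0$ there is $r>0$ such that no solution of \eqref{main} with $\|\Pi x_0\|\ge a\|x_0\|>0$ satisfies $\|x(t)\|\le r$ for all $t\ge0$.
\end{proposition}
\begin{proof}
Given $\eps>0$, choose $r$ such that $\|f(t,x)\|\le\eps\|x\|$ for $\|x\|\le r$. Let $x$ be a global solution in this ball. Put $g(t)=f(t,x(t))$ and $\|x\|_\gamma=\sup_te^{-\gamma t}\|x(t)\|<\infty$. There is $\gamma'>\gamma$ with $\|e^{-tQ}\|\le Ce^{-\gamma't}$ for $t\ge0$. We rewrite \eqref{voc} as
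\[
x(t)=\tfrac1\alpha e^{tQ}y+S_0(t)x_0+(R_0*g)(t)-\tfrac1\alpha\int_t^\infty e^{(t-u)Q}\Pi_1g(u)\,du,
\]
where $y=\Pi x_0+\int_0^\infty e^{-uQ}\Pi_1g(u)\,du$. All terms other than $e^{tQ}y$ are $O(e^{\gamma t})$. Therefore $\|y\|\le Ce^{-\gamma't}\|e^{tQ}y\|\to0$, so $y=0$.

It follows that $\|x\|_\gamma\le C\|x_0\|+C\eps\|x\|_\gamma$ and $\|\Pi x_0\|\le C\eps\|x\|_\gamma$, with $C$ independent of $\eps$. For small $\eps$ this gives $\|\Pi x_0\|\le\frac a2\|x_0\|$.
\end{proof}

\begin{proposition}\label{suff2}
Assume that $\Sigma\ne\emptyset$ and that $\|f(t,x)\|\le C\|x\|^{1+q}$ for $\|x\|\le r$, where $q,r>0$. Then there are $a>0$ and arbitrarily small $x_0$ such that no global solution starting at $x_0$ stays in $\|x\|<a/2$.
\end{proposition}
\begin{proof}
Choose $\gamma$ with $\gamma<\sigma_*<(1+q)\gamma$. The function $e^{-\gamma t}\|S(t)\|$ is unbounded. Otherwise $\widehat S(s)=s^{\alpha-1}(s^\alpha-A)^{-1}$ would be bounded on $\Re s>\sigma_*$, although the boundary of this half-plane meets $\cZ(A)$. By the uniform boundedness principle, $e^{-\gamma t}\|S(t)v\|$ is unbounded for some $v\in X$. Hence there are arbitrarily large $T$ with
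\[
\|S(t)v\|\le e^{-\gamma(T-t)}\|S(T)v\|\qquad(0\le t\le T).
\]
By Lemma \ref{kernel}(i), $C_0:=C\int_0^\infty e^{-(1+q)\gamma t}\|R(t)\|\,dt$ is finite. Fix $a\in(0,r/2]$ with $C_0(2a)^{1+q}\le a/2$. Let $x_0=av/\|S(T)v\|$, so that $\|x_0\|\le ae^{-\gamma T}$. As long as $t\le T$ and $\|x(u)\|\le2ae^{-\gamma(T-u)}$ on $[0,t]$, formula \eqref{voc} gives
\[
\|x(t)-S(t)x_0\|\le C_0(2a)^{1+q}e^{-(1+q)\gamma(T-t)}\le\tfrac a2e^{-\gamma(T-t)}.
\]
By continuity both bounds persist up to $T$. Thus $\|x(T)\|\ge a/2$.
\end{proof}

\medskip\noindent{\bf Confining perturbations}

\begin{definition}
A regular map $F$ is \emph{confining}, with constants $0<\eta\le L$, if the solution of $\D x=Ax+F(t,x)+d(t)$ satisfies $\sup_t\|x(t)\|\le L$ whenever $\|x(0)\|\le\eta$ and $d$ is continuous with $\sup_t\|d(t)\|\le\eta$.
\end{definition}

By Lemma \ref{kernel}(i), a bounded operator $B$ with $\cZ(A+B)=\emptyset$ is confining. Replacing $F$ by $rF(t,x/r)$ multiplies both constants by $r$ and preserves a bound $\|F(t,x)\|\le\eps\|x\|$. So the condition $16L_{n+1}<\eta_n$ below can always be arranged by rescaling.

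\begin{lemma}\label{glue}
Let $F_n$, $n\ge1$, be confining with constants $\eta_n,L_n$. Assume that $16L_{n+1}<\eta_n$ and $\|F_n(t,x)\|\le\|x\|/n$. Then there is a continuous $f$ satisfying \eqref{small}, globally Lipschitz in $x$ on compact time intervals, for which the trivial solution of \eqref{main} is stable.

If each $F_n$ is a bounded linear operator $B_n$, then $f$ can be taken autonomous, with
\[
\ell_f(r)\le5\sup\{\|B_n\|:\eta_n\le4r\}.
\]
If moreover $X$ is a Hilbert space, this $f$ is of class $C^1$ and $Df(0)=0$.
\end{lemma}
\begin{proof}
Choose smooth $\varphi_n:\R\to[0,1]$, equal to $1$ on $[\eta_n/2,2L_n]$ and supported in $[\eta_n/4,4L_n]$, with $|r\varphi_n'(r)|\le4$. The supports are disjoint. Put
\[
f(t,x)=\sum_n\psi(t-n+1)\,\varphi_n(\|x\|)\,F_n(t,x).
\]
On a compact time interval this sum is finite. In the linear case we omit the factors $\psi(t-n+1)$ and note that $\varphi_n(\|x\|)B_nx$ has Lipschitz constant at most $5\|B_n\|$. This gives the asserted regularity, condition \eqref{small}, and $\|f(t,x)\|\le\|x\|$.

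Fix $n$. By Gronwall's inequality, $\|x(t)\|\le\eta_n/2$ on $[0,n]$ if $x_0$ is small enough. Suppose that $\|x\|$ reaches $2L_n$, for the first time at $t'$. On $[0,t']$ let $d(t)=f(t,x(t))-F_n(t,x(t))$. If $\|x(t)\|\le\eta_n/2$, then $\|d(t)\|\le\eta_n$. Otherwise $t>n$ and $d(t)=0$. Extend $d$ as a constant beyond $t'$. Since $F_n$ is confining, $\|x(t')\|\le L_n$, a contradiction. As $L_n\to0$, stability follows.
\end{proof}

\begin{proposition}\label{confine}
If $\Sigma=(0,\sigma_*]$, then for every $\eps>0$ there is a confining $F$ with $\|F(t,x)\|\le\eps\|x\|$.
\end{proposition}

The proof takes the next four steps, throughout which $\Sigma=(0,\sigma_*]$.

\medskip\noindent{\bf Modification of the linear part}

Call $\lambda$ \emph{singular} if it is a boundary point of $\sigma(A)$ and is not isolated in $\sigma(A)$. The singular points form a closed set. For each $\gamma\in(0,\sigma_*]$, the highest point $s$ of $\cZ(A)$ on the line $\Re s=\gamma$ gives a boundary point $s^\alpha$ of $\sigma(A)$. Only countably many of these can be isolated. Since $\cZ(A)$ is compact,
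\begin{equation}\label{singular}
\text{each line }\Re s=\gamma,\ 0\le\gamma\le\sigma_*,\text{ contains an $s$ with $s^\alpha$ singular.}
\end{equation}

We shall use Mazur's device from the theory of basic sequences. For a finite-dimensional subspace $E$ of a Banach space there is a closed subspace $E'$ of finite codimension with
\begin{equation}\label{mazur}
\|y\|\le2\|y+y'\|\qquad(y\in E,\ y'\in E').
\end{equation}
Indeed, take the common kernel of finitely many unit functionals which norm $E$ up to a factor $2$.

\begin{lemma}\label{vectors}
Let $(Y,\mathcal A)$ be $(X,A)$ or $(X^*,A^*)$. Let $Y_0\subset Y$ be closed and of finite codimension, let $\lambda_1,\dots,\lambda_n$ be singular points, not necessarily distinct, and let $\iota>0$. Then there are $v_j\in(Y_0\cap D(\mathcal A))_\C$ with $\|v_j\|\le1$, $\|(\lambda_j-\mathcal A)v_j\|\le\iota$ and
\[
\Big\|\Re\sum_j\zeta_jv_j\Big\|\ge\frac1{12}\max_j|\zeta_j|\qquad(\zeta_j\in\C).
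\]
\end{lemma}
\begin{proof}
If $\lambda-A$ is semi-Fredholm, then the nullity and deficiency of $\lambda'-A$ are constant for $\lambda'$ in a punctured neighborhood of $\lambda$ \cite[Theorem IV.5.31]{Kato}. At a boundary point of $\sigma(A)$ both constants must be zero, so the point is isolated. Thus $\lambda_j-A$ is not semi-Fredholm. By the closed range theorem, neither is $\lambda_j-A^*$. A closed operator whose restriction to a closed subspace of finite codimension is bounded below is semi-Fredholm. Hence $\lambda_j-\mathcal A$ is bounded below on no such subspace.

We can therefore choose successively unit vectors $v_1',v_1'',\dots,v_n',v_n''$ in $(Y_0\cap D(\mathcal A))_\C$ such that $\lambda_j-\mathcal A$ maps $v_j',v_j''$ to vectors of norm at most $\iota$. After each choice, let $E$ be the span of the real and imaginary parts chosen so far, and take all later vectors in $E'_\C$. By \eqref{mazur}, every initial partial sum of $\sum_j\big(\Re(\zeta_jv_j')+\Re(\zeta_jv_j'')\big)$ has at most twice the norm of the whole sum. So each of the $2n$ terms has at most four times that norm.

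After multiplication by unimodular numbers we have $\|\Re v_j'\|=\|\Im v_j''\|=1$. A real unit functional $\ell$ with $\ell(\Re v_j')=1$ satisfies $|\ell(v_j')|\le1$, hence $\ell(v_j')=1$. Thus $\|\Re(\zeta v_j')\|\ge|\Re\zeta|$, and likewise $\|\Re(\zeta v_j'')\|\ge|\Im\zeta|$. Take $v_j=(v_j'+v_j'')/2$ and note that $8\sqrt2<12$.
\end{proof}

From here to the end of the proof of Proposition \ref{confine}, \emph{$C$ denotes constants depending only on $A$ and $\alpha$}. Parameters are chosen in the order
\[
N,\quad\iota,\quad\nu,\quad a_0,\dots,a_N,\quad T_1,\quad\eta.
\]
Constants $C'$ may depend on the choices preceding $T_1$, but not on $T_1$, $\eta$ or the solution.

Fix a large integer $N$ with $\delta:=2\sigma_*/N\le1$. For $0\le j\le N$ let $\sigma_j=j\delta/2$, and use \eqref{singular} to choose $s_j=\sigma_j+i\theta_j$ with $s_j^\alpha$ singular. Put
\[
\beta_j=\sigma_j+\delta,\qquad\tilde s_j=\beta_j+i\theta_j,\qquad\gamma_0=0,\qquad\gamma_j=\sigma_j+\delta/4\quad(j\ge1).
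\]
For a small $\iota\in(0,\delta^\alpha)$ put
\[
\mu_j=s_j^\alpha\quad(1\le j\le N),\qquad\mu_0=s_0^\alpha-\iota,\qquad\mu_*=(i\theta)^\alpha,
\]
where the real number $\theta\ne0$ satisfies $|\mu_*-s_0^\alpha|\le\iota$. Since $\mu_0\notin\overline{\Lambda_\alpha^u}$, Lemmas \ref{kernel}(i) and \ref{history} apply to each scalar $\mu_j$, $0\le j\le N$, with $\gamma=\gamma_j$. Integration of $|\alpha(s+u)^{\alpha-1}|\le\alpha u^{\alpha-1}$ gives
\begin{equation}\label{holder}
|(s+a)^\alpha-s^\alpha|\le a^\alpha\qquad(\Re s\ge0,\ a\ge0).
\end{equation}
In particular $|\tilde s_j^\alpha-\mu_j|\le2\delta^\alpha$.

Let $J=\{*,0,\dots,N\}$. Apply Lemma \ref{vectors} to $A^*$, using the point $s_0^\alpha$ twice. We obtain $w_j\in D(A^*)_\C$, $j\in J$, with $\|A^*w_j-\mu_jw_j\|\le2\iota$. We regard them as real-linear maps $X\to\C$ of norm at most $1$. By the lower bound in Lemma \ref{vectors} and Helly's lemma, for $l\in J$ and $\zeta\in\{1,i\}$ the system $w_j(x)=\delta_{jl}\zeta$, $j\in J$, has a solution of norm at most $13$. So there are real-linear maps $V_l:\C\to X$ with
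\[
\|V_l\|\le20,\qquad w_jV_l=\delta_{jl}\,\mathrm{id}_\C.
\]
Define $B=\sum_{j\in J}V_j\circ(\mu_jw_j-A^*w_j)$ and $A_1=A+B$. Then
\begin{equation}\label{eigen}
w_j(A_1x)=\mu_jw_j(x)\qquad(x\in D(A),\ j\in J).
\end{equation}
We have $\|B\|\le40(N+2)\iota$, and $(s^\alpha-A)^{-1}$ is bounded on $\Re s\ge\gamma_N$. So we can fix $\iota$ so small that
\[
\|B\|\le\min\{\iota_0,\delta^\alpha\},\qquad\cZ(A_1)\subset\{\Re s<\gamma_N\}.
\]

We shall construct regular maps $H$ and $G$ and study the solutions of
\begin{equation}\label{loop}
\D x=A_1x+H(t,x)+G(t,x)+d(t),\qquad\|x(0)\|\le\eta,\quad\sup_t\|d(t)\|\le\eta,
\end{equation}
where $d$ is continuous and $\eta\le1$.

\medskip\noindent{\bf Construction of a clock}

A solution may start to grow at an arbitrarily late time. The term $H$ makes the coordinate $w_*(x)$ record how long ago this happened.

Let $\kappa,k$ belong to $\mu_*$ as in Lemma \ref{kernel}(iii), and put $k_0=\Re\int_0^\infty k$. Fix $\nu>0$ with $\nu\le|\kappa|\delta^\alpha$ and $\nu\|k\|_{L^1}\le1/2$. Let $T_0=2/\nu$. For a large $T_1>T_0$ put $T=(N+3)T_1$ and $Z=\nu T+6$. Define
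\begin{align*}
c(t,x)&=e^{-i\theta t}w_*(x),\\
h(t,x)&=\nu\min\{1,\|x\|\}\sat(Z-\Re c)-2i|\kappa|\eta\sat(\Im c),\\
H(t,x)&=V_*\big(\kappa^{-1}e^{i\theta t}h(t,x)\big),\\
\tilde\tau(t,x)&=\min\{T,\ (\Re c-2)/\nu-k_0\}.
\end{align*}
We require $2|\kappa|\eta\le\nu$. Then
\begin{equation}\label{Hbound}
\|H(t,x)\|\le40\delta^\alpha\min\{1,\|x\|\}.
\end{equation}
Along a solution we write $c(t),h(t),\tilde\tau(t)$ for the values at $(t,x(t))$. Put
\[
\Delta(\tau)=e^{-\tau}+2\int_\tau^\infty|k(u)|\,du,
\]
a function which decreases to $0$.

\begin{lemma}\label{clock}
There is $M$, independent of $T_1$, such that the following holds if $\eta$ is small enough in terms of $T_1$. Let $G$ be any regular map with $w_*G=0$ which vanishes where $\tilde\tau\le T_0$. Then each solution of \eqref{loop} satisfies $|w_*(x(t))|\le\nu T+11$, and there is $t_0\in(0,\infty]$ such that:
\begin{itemize}
\item[(i)] $\tilde\tau(t)\le T_0$ and $\|x(t)\|\le M$ for $t\le t_0$;
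\item[(ii)] $|\tilde\tau(t_0+\tau)-\min\{\tau,T\}|\le\Delta(\tau)$ for $\tau\ge0$, and $\|x(t_0+\tau)\|\ge1+\nu\tau/2$ for $0\le\tau\le T$, if $t_0<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z(0)=0$ and $z'=h+\kappa e^{-i\theta t}w_*(d)$, so that $|z'-h|\le|\kappa|\eta$. By \eqref{eigen}, $y=w_*(x)$ solves $\D y=\mu_*y+\kappa^{-1}e^{i\theta t}z'$. Lemma \ref{kernel}(iii) gives
\begin{equation}\label{cz}
|c-z-k*\Re h|\le C'\eta,\qquad\text{hence}\qquad|c-z|\le1
\end{equation}
for small $\eta$. Put $\rho=\Re z$. From \eqref{cz} and $\|x\|\ge|c|$ we read off the following.
\begin{itemize}
\item If $\pm\Im z\ge2$, then $\pm\Im z'<0$.
\item If $\rho\le Z-2$, then $\Re h=\nu\min\{1,\|x\|\}$. If also $|\rho|\ge2$, then $\Re h=\nu$ and $\rho'\ge\nu/2$.
\item If $\rho\ge Z+2$, then $\rho'<0$.
\end{itemize}
Thus $|\Im z|\le2$ and $-2\le\rho\le Z+2$, which gives $|c|\le\nu T+11$. Let $t_0$ be the first time at which $\rho=2$, or $\infty$ if there is none.

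(ii) After $t_0$, $\rho$ increases until it reaches $Z-2$ at a time $t_1$, and then stays at least $Z-2$. On $[t_0,t_1]$ we have $\Re h=\nu$ and $|\rho'-\nu|\le|\kappa|\eta$. So $T\le t_1-t_0\le2T+4/\nu$ for small $\eta$. For $t=t_0+\tau\le t_1$ we get $\|x\|\ge\rho-1\ge1+\nu\tau/2$ and, by \eqref{cz},
\[
|\Re c-2-\nu\tau-\nu k_0|\le2\nu\int_\tau^\infty|k|+C'\eta(1+\tau)\le\nu\Delta(\tau),
\]
again for small $\eta$. For $t\ge t_1$ we have $\Re c\ge Z-3$, so $\tilde\tau=T$.

(i) For $t\le t_0$ we have $\Re c\le3$. Hence $\tilde\tau\le T_0$ and $G=0$. Let $\Omega=\{u:\|x(u)\|\ge1\}$. Writing $A_1=(A_1-K)+K$ and using \eqref{majorant} and \eqref{Hbound}, we find
\[
\|x(t)\|\le C+K\int_{\Omega\cap[0,t]}p(t-u)\|x(u)\|\,du.
\]
For $u\le t\le t_0$ we also have $|\rho(u)|\le2$ and
\[
\rho(t)-\rho(u)\ge\nu|\Omega\cap[u,t]|-|\kappa|\eta(t-u).
\]
Choose $p_0$ with $K\int(p-p_0)_+\le1/16$, and then $n$ with $Kp_0/n\le1/16$. Since $\int_{\Omega\cap[0,t]}e^{-n|\Omega\cap[u,t]|}du\le1/n$, we obtain
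\[
K\int_{\Omega\cap[0,t]}p(t-u)e^{-n|\Omega\cap[u,t]|}\,du\le\frac18.
\]
Next choose $l$ with $Ke^{4n/\nu}\int_l^\infty p\le1/4$, and require $e^{n|\kappa|\eta l/\nu}\le2$. Let $m(t)=e^{-n\rho(t)/\nu}\|x(t)\|$. Splitting the integral at $t-u=l$ gives
\[
m(t)\le Ce^{2n/\nu}+\Big(\frac28+\frac14\Big)\max_{[0,t]}m.
\]
Thus $\|x(t)\|\le M:=2Ce^{4n/\nu}$.
\end{proof}

If $t_0=\infty$, then the solution is bounded by $M$ and $G$ vanishes along it. In the next two steps we therefore assume $t_0<\infty$ and write $\tau=t-t_0$.

\medskip\noindent{\bf Acceleration of a growing solution}

We force the coordinates $w_0(x),\dots,w_N(x)$ to grow at the rates $\beta_0<\dots<\beta_N$. Each coordinate makes $\|x\|$ large enough for the forcing of the next one to be a relatively small perturbation. The last rate exceeds $\sigma_*$, so the last forcing term determines the direction of $x$.

For numbers $a_j\in(0,1]$ put $P_j(u)=a_je^{\beta_ju}$ and
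\[
U(t,u)=\psi(u-T_0)\sum_{j=0}^NV_j\big((\tilde s_j^\alpha-\mu_j)P_j(u)e^{i\theta_jt}\big).
\]
Then $w_*U=0$ and
\begin{equation}\label{Ubound}
\|U(t,u)\|\le40\delta^\alpha\sum_{j=0}^NP_j(u).
\end{equation}
Write $V_N\zeta=\Re(\zeta b)$ with $b\in X_\C$, $\|b\|\le20$, and set
\[
v_{N+1}=(\tilde s_N^\alpha-\mu_N)(\tilde s_N^\alpha-A_1)^{-1}b.
\]
Extend the $w_j$ complex-linearly to $X_\C$. Then $w_j(b)=2\delta_{jN}$ and $w_j(\bar b)=0$. By \eqref{eigen} the same identities hold with $v_{N+1}$ in place of $b$. Therefore
\begin{equation}\label{top}
\begin{gathered}
w_*(\Re(\zeta v_{N+1}))=0,\qquad\|\Re(\zeta v_{N+1})\|\ge|w_N(\Re(\zeta v_{N+1}))|=|\zeta|,\\
\|(\tilde s_N^\alpha-A_1)v_{N+1}\|\le20\delta^\alpha.
\end{gathered}
\end{equation}

\begin{lemma}\label{ascent}
The $a_j$ can be chosen so that the following holds for all large $T_1$. Let $\eta,G$ be as in Lemma \ref{clock}, and let $G=U(t,\tilde\tau)$ where $\tilde\tau\le T_1$. Then for $0\le\tau\le T_1-1$,
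\begin{gather}
\|G(t,x(t))\|\le C\delta^\alpha\|x(t)\|,\label{budget}\\
x(t)=P_N(\tau)\big(\Re(e^{i\theta_Nt}v_{N+1})+o(1)\big).\label{direction}
\end{gather}
Here $o(1)$ is majorized by a bounded function of $\tau$ which tends to $0$ as $\tau\to\infty$ and is independent of $T_1,\eta,G$ and the solution.
\end{lemma}
\begin{proof}
For large $T_1$, Lemma \ref{clock}(ii) gives $\tilde\tau\le T_1$ in this range of $\tau$, so $G=U(t,\tilde\tau)$. It also gives $\psi(\tilde\tau-T_0)e^{\beta_j\tilde\tau}=e^{\beta_j\tau}(1+o(1))$. Let $\mathcal R$ be a kernel with $e^{-\beta_ju}\|\mathcal R(u)\|\in L^1$. By dominated convergence,
\begin{equation}\label{conv}
\int_{t_0}^t\mathcal R(t-u)\,\psi(\tilde\tau(u)-T_0)\,e^{\beta_j\tilde\tau(u)+i\theta_ju}\,du=e^{\beta_j\tau+i\theta_jt}\big(\widehat{\mathcal R}(\tilde s_j)+o(1)\big).
\end{equation}
The function $y=w_j(x)$ solves $\D y=\mu_jy+w_j(G+d)$. Lemmas \ref{history} and \ref{clock}(i) and formula \eqref{conv} yield
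\[
w_j(x(t))=P_j(\tau)e^{i\theta_jt}(1+o(1))+O(e^{\gamma_j\tau}),
\]
uniformly in $a_0,\dots,a_N$. Since $a_j\le1$, there is $C_1$, independent of $a_0,\dots,a_N$ and of all later choices, such that
\begin{equation}\label{lower}
\|x(t)\|\ge\tfrac12P_j(\tau)-C_1e^{\gamma_j\tau}\qquad(0\le j\le N,\ 0\le\tau\le T_1-1).
\end{equation}

Put $P_{-1}(\tau)=1+\nu\tau/2$, so that $\|x(t)\|\ge P_{-1}(\tau)$. For $j\ge0$, the function $P_{j-1}$ grows faster than $e^{\gamma_j\tau}$ and faster than all $P_l$ with $l<j-1$. We can thus choose $a_0,\dots,a_N$ successively so small that, for $\tau\ge0$,
\[
P_j(\tau)\ge\tfrac12P_{j-1}(\tau)\quad\Longrightarrow\quad
P_{j-1}(\tau)\ge\max\Big\{8C_1e^{\gamma_j\tau},\sum_{-1\le l<j-1}P_l(\tau)\Big\}.
\]
Fix $\tau_*$ with $e^{\beta_N\Delta(\tau_*)}\le2$. In choosing $a_j$ we also require $P_j(\tau_*+\Delta(0))\le1/(N+1)$.

Given $\tau$, let $j\ge0$ be the largest index with $P_j\ge P_{j-1}/2$, or $j=-1$ if there is none. Then $\sum_{l<j}P_l\le4P_j$ and $\sum_{l>j}P_l\le P_j$. Also $\|x(t)\|\ge P_j/4$, by \eqref{lower} if $j\ge0$. Hence $\sum_lP_l(\tau)\le24\|x(t)\|$. For $\tau\ge\tau_*$ it follows that $\sum_{l\ge0}P_l(\tilde\tau)\le48\|x(t)\|$. For $\tau\le\tau_*$ this sum is at most $1\le\|x(t)\|$. Now \eqref{Ubound} gives \eqref{budget}.

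Finally, apply Lemma \ref{history} to \eqref{loop}, with the operator $A_1$ and $\gamma=\gamma_N$. By \eqref{conv}, the term $j=N$ of $U$ contributes the right-hand side of \eqref{direction}. All other contributions are $O(e^{\beta_{N-1}\tau})$, because $\gamma_N<\beta_{N-1}$.
\end{proof}

\medskip\noindent{\bf Deceleration along approximate eigenvectors}

Let $E=\{\Re(\zeta v_{N+1}):\zeta\in\C\}$ and take $E'$ as in \eqref{mazur}. Apply Lemma \ref{vectors} to $A$ with $Y_0=E'\cap\ker w_*$. We obtain $v_0,\dots,v_N$ with $\|v_j\|\le1$ and $\|(s_j^\alpha-A)v_j\|\le\delta^\alpha$. Together with \eqref{mazur} and \eqref{top}, the lower bound in that lemma gives
\begin{equation}\label{indep}
\Big\|\Re\sum_{j=0}^{N+1}\zeta_jv_j\Big\|\ge\frac1{36}\max_j|\zeta_j|.
\end{equation}
Put $\theta_{N+1}=\theta_N$, and consider the nodes $u_j=N+3-j$, $0\le j\le N+1$. Let $\chi_0,\dots,\chi_{N+1}$ and $\beta$ be the continuous functions on $\R$ which are affine between consecutive nodes, are constant on $(-\infty,2]$ and on $[N+3,\infty)$, and satisfy
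\[
\chi_j(u_l)=\delta_{jl},\qquad\beta(u_{N+1})=\beta(u_N)=\beta_N,\qquad\beta(u_j)=\sigma_j\quad(j<N).
\]
Then $\beta\ge0$, $\sum_j\chi_j=1$ and $\max_j\chi_j\ge1/2$. Moreover,
\begin{equation}\label{defect}
\big\|\big((\beta(u)+i\theta_j)^\alpha-A_1\big)v_j\big\|\le20\delta^\alpha\qquad\text{whenever }\chi_j(u)\ne0.
\end{equation}
For $j=N+1$ this is \eqref{top}. For $j\le N$ it follows from $|\beta(u)-\sigma_j|\le3\delta/2$, \eqref{holder} and $\|B\|\le\delta^\alpha$. Define
\[
\cE(\tau)=a_N\exp\int_0^\tau\beta(u/T_1)\,du,\qquad
\Xi(t,\tau)=\cE(\tau)\Re\sum_{j=0}^{N+1}\chi_j(\tau/T_1)e^{i\theta_jt}v_j.
\]
The function $\cE$ is nondecreasing. For $\tau\le2T_1$ we have $\cE=P_N$, and $\Xi$ is the leading term in \eqref{direction}. For $\tau\ge T$, both $\cE$ and $\Xi$ are independent of $\tau$. By construction and \eqref{indep},
\begin{equation}\label{Xi}
w_*\Xi=0,\qquad\cE/72\le\|\Xi\|\le C'\cE,\qquad\|\partial_\tau\Xi\|\le C'\cE\quad\text{a.e.}
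\end{equation}
With $\Psi=\psi(\tilde\tau(t,x)-T_1)$, we now set
\[
G(t,x)=(1-\Psi)\,U(t,\tilde\tau)+\Psi K\big(\Xi(t,\tilde\tau)-x+V_*w_*(x)\big).
\]
This map is regular because $\tilde\tau\le T$. It satisfies the hypotheses of Lemmas \ref{clock} and \ref{ascent}.

\begin{lemma}\label{descent}
Let $\xi(t)=\Xi(t,t-t_0)$. If $T_1$ is large enough and $\eta$ is as in Lemma \ref{clock}, then
\[
\|x(t)-\xi(t)\|+\|G(t,x(t))\|\le C\delta^\alpha\cE(\tau)\qquad\text{for all }\tau\ge T_1-1.
\]
\end{lemma}
\begin{proof}
Put $y=x-\xi$ on $\R_{\ge0}$ and $\mathcal R=R_B^K$. Formula \eqref{voc} for the operator $A_1-K$ gives
\begin{equation}\label{error}
y=\mathcal R*(Ky+G)+(K\mathcal R*\xi-\xi)+\big(S_B^Kx(0)+\mathcal R*(H+d)\big).
\end{equation}
The last bracket is bounded by $C$. We estimate the other two terms for $\tau\ge T_1-1$. In this range $\cE(\tau)\ge a_Ne^{\beta_N(T_1-1)}$. So any quantity bounded by $C'T_1$ is at most $\delta^\alpha\cE(\tau)$ once $T_1$ is large.

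Fix $t$ and let $\zeta_j=\beta(\tau/T_1)+i\theta_j$. Since $\beta\ge0$ and $\beta,\chi_j$ are Lipschitz, for $0\le u\le t$ we have
\[
\Big\|\xi(t-u)-\cE(\tau)\Re\sum_j\chi_j(\tau/T_1)e^{i\theta_jt}e^{-\zeta_ju}v_j\Big\|\le C'\cE(\tau)\min\Big\{1,\frac{u+u^2}{T_1}\Big\}.
\]
Also $K\widehat{\mathcal R}(\zeta_j)v_j-v_j=-\widehat{\mathcal R}(\zeta_j)(\zeta_j^\alpha-A_1)v_j$. By \eqref{majorant} and \eqref{defect},
\[
\frac{\|(K\mathcal R*\xi-\xi)(t)\|}{\cE(\tau)}\le C\delta^\alpha+C'\int_0^\infty p(u)\min\Big\{1,\frac{u+u^2}{T_1}\Big\}du+C'\int_{T_1-1}^\infty p(u)\,du.
\]
Both integrals tend to $0$ as $T_1\to\infty$. So the second term of \eqref{error} is at most $C\delta^\alpha\cE(\tau)$.

For the first term we need $Ky+G$ at all earlier times. By Lemma \ref{clock}, \eqref{Ubound} and \eqref{direction},
\[
\|Ky+G\|\le C\delta^\alpha\cE(\tau)+C'\qquad(-t_0\le\tau\le T_1-1).
\]
For $\tau\ge T_1-1$ we use the identity
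\[
Ky+G=(1-\Psi)\big(Ky+U(t,\tilde\tau)\big)+\Psi K\big(\Xi(t,\tilde\tau)-\xi+V_*w_*(x)\big).
\]
By Lemma \ref{clock} and \eqref{Xi}, the last bracket is bounded by $C'\Delta(T_1-1)\cE(\tau)+C'T_1$. For large $T_1$ we have $\Psi=1$ if $\tau\ge T_1+2$, and $\|U(t,\tilde\tau)\|\le80\delta^\alpha\cE(\tau)$ if $T_1-1\le\tau\le T_1+2$. With $\mathcal I=[t_0+T_1-1,t_0+T_1+2]$ we obtain
\begin{equation}\label{KyG}
\|Ky+G\|\le C\delta^\alpha\cE(\tau)+K\|y(t)\|1_{\mathcal I}(t)\qquad(\tau\ge T_1-1).
\end{equation}

Insert these bounds into \eqref{error}. As $\cE$ is nondecreasing, $m(t)=\|y(t)\|/\cE(\tau)$ satisfies
\[
m(t)\le C\delta^\alpha+K\int_{\mathcal I\cap[0,t]}p(t-u)m(u)\,du\qquad(\tau\ge T_1-1).
\]
Choose $n$, depending only on $K$ and $p$, with $K\int_0^\infty e^{-nu}p(u)\,du\le1/2$. Using the weight $e^{-nt}$ on $\mathcal I$, we get $m\le2e^{3n}C\delta^\alpha$ there. The same integral inequality then gives $m\le C\delta^\alpha$ at all later times. The bound on $G$ follows from \eqref{KyG}.
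\end{proof}

\begin{proof}[Proof of Proposition \ref{confine}]
The constant in Lemma \ref{descent} does not depend on $N$. So if $N$ is large, that lemma and \eqref{Xi} give $\|x(t)\|\ge\cE(\tau)/100$ for $\tau\ge T_1-1$. Combining Lemmas \ref{clock}, \ref{ascent} and \ref{descent}, we see that every solution of \eqref{loop} satisfies
\[
\|G(t,x(t))\|\le C_2\delta^\alpha\|x(t)\|,\qquad\|x(t)\|\le L:=1+M+C'\cE(T)\qquad(t\ge0),
\]
where $C_2$ depends only on $A$ and $\alpha$.

Let $\widetilde G(t,x)$ be the radial retraction of $G(t,x)$ onto the ball of radius $C_2\delta^\alpha\|x\|$ about $0$. The retraction is Lipschitz jointly in the point and the radius, so $\widetilde G$ is regular. Every solution of \eqref{loop} also solves the equation with $\widetilde G$ in place of $G$, and by uniqueness that equation has no other solution with the same data. Thus $F=B+H+\widetilde G$ is confining. It satisfies $\|F(t,x)\|\le(41+C_2)\delta^\alpha\|x\|$, which is at most $\eps\|x\|$ for large $N$.
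\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume \eqref{gap}. The projection $\Pi$ in Proposition \ref{suff1} is nonzero. It is real, since its spectral set is invariant under conjugation. Applying that proposition to small nonzero $x_0\in\Pi X$ proves instability.

If $\Sigma=\emptyset$, then $\cZ(A-\frac1n)=\emptyset$, because $s^\alpha+\frac1n\in\Lambda_\alpha^u$ for $\Re s\ge0$. So the operators $F_n=-\frac1nI$ are confining. If $\Sigma=(0,\sigma_*]$, Proposition \ref{confine} provides confining maps with $\|F_n(t,x)\|\le\|x\|/n$. In both cases we rescale the $F_n$ and apply Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) follows from Proposition \ref{suff2}.

For (ii), let $q_n=2^{-n}/3$ for $n\ge1$. Since $\omega(r)\neq O(r^{q_n})$, we can choose successively $r_n\in(0,1/8)$ with
\[
\omega(r_n)\ge40r_n^{q_n},\qquad8r_n^{q_n}\le1/n,\qquad16r_{n+1}^{1/3}<r_n.
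\]
Put $m_n=\lfloor\log_8(1/r_n)\rfloor$ and $\eps_n=2^{-m_n2^{-n}}$. Then $\eps_n\le2r_n^{q_n}$ and $4^{m_n}\le r_n^{-2/3}$. On the standard basis $(e_j)_{j\ge1}$ of $\ell^2$ define
\[
We_j=c_je_{j+1},\qquad c_j=4\prod_{n:\ m_n\mid j}\eps_n,\qquad A=W-I.
\]
We have $\|W^j\|\ge c_1\cdots c_j\ge4^j\prod_n\eps_n^{j/m_n}=2^j$. The spectrum of a weighted shift is invariant under rotations, so $\sigma(A)$ meets $[1,\infty)$.

Let $B_ne_j=-c_je_{j+1}$ if $m_n\mid j$, and $B_ne_j=0$ otherwise. Then
\[
\|B_n\|\le4\eps_n\le\min\{1/n,\ \omega(r_n)/5\}.
\]
The shift $W_n=W+B_n$ satisfies $\|W_n\|\le4$ and $W_n^{m_n}=0$. The function $E_\alpha(-t^\alpha)$ decreases from $1$ to $0$ \cite{Pollard}. So its negative derivative $\mathcal R(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$ has $L^1$-norm $1$.

Suppose that $\D x=(A+B_n)x+d$, with $\|x(0)\|\le\eta$ and $\sup_t\|d(t)\|\le\eta$. Then $x=y+\mathcal R*W_nx$ with $\sup_t\|y(t)\|\le2\eta$. Iterating $m_n$ times gives
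\[
\|x(t)\|\le2\eta\sum_{j=0}^{m_n-1}4^j\le4^{m_n}\eta.
\]
Thus $B_n$ is confining for every $\alpha$, with $\eta_n=4r_n$ and $L_n=4r_n^{1/3}$. These constants satisfy $16L_{n+1}<\eta_n$. Lemma \ref{glue} yields a stabilizing $f\in C^1$, independent of $\alpha$, with $Df(0)=0$ and
\[
\ell_f(r)\le\sup\{\omega(r_n):r_n\le r\}\le\omega(r).\qedhere
\]
\end{proof}

\begin{remark}
(i) If $\sigma(A)\cap\Lambda_\alpha^u$ is countable, then \eqref{gap} just says that this set is nonempty. This covers matrices and operators with compact resolvent. In particular, the theorem of \cite{CDST} holds for every continuous vector field which is differentiable at the equilibrium.

(ii) In $\R^d$ the components may also have different orders $\alpha_j\in(0,1]$. Let $\Phi(s)=\operatorname{diag}(s^{\alpha_1},\dots,s^{\alpha_d})$, and suppose that $\det(\Phi(s_0)-A)=0$ with $\Re s_0>0$. Then \eqref{small} implies instability, by the following variant of Proposition \ref{suff1}.

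The zeros of the determinant are isolated, so some line $\Re s=\gamma\in(0,\Re s_0)$ contains none. On this line $(\Phi-A)^{-1}$ and $(\Phi-A)^{-1}\Phi$ are bounded. Let $x$ be a global solution in a ball where $\|f(t,x)\|\le\eps\|x\|$, and put $g(t)=f(t,x(t))$. Then $(\Phi-A)\widehat x=s^{-1}\Phi x_0+\widehat g$. For small $\eps$, Plancherel's theorem gives $\|e^{-\gamma t}x\|_{L^2}\le C\|x_0\|$, and hence $\|\widehat g(s_0)\|\le C\eps\|x_0\|$. A row vector $w\ne0$ with $w(\Phi(s_0)-A)=0$ now yields $|w\Phi(s_0)x_0|\le C\eps\|x_0\|$. For small $\eps$ this fails for all nonzero $x_0$ on a suitable coordinate axis.
\end{remark}

\begin{remark}[Discussion about autonomous perturbations]\label{rem:aut}
The equation in \cite{CDST} is autonomous, with $\ell_f(r)\to0$. Our instability results cover this class, and the example in Theorem \ref{thm2}(ii) belongs to it. When $\Sigma=\emptyset$, the stabilizing perturbation in Theorem \ref{thm1} can also be taken in this class, by the second part of Lemma \ref{glue}.

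The same is true when $A$ is self-adjoint on a separable complex Hilbert space and $\Sigma=(0,\sigma_*]$. Write $A=A_-\oplus A_+$, with $\sigma(A_-)\subset(-\infty,0]$ and $\sigma(A_+)=[0,\sigma_*^\alpha]$. By Herrero's theorem \cite{Herrero}, a bounded normal operator whose spectrum is connected and contains $0$ is a norm limit of nilpotent operators. Let $N_n\to A_+$ be nilpotent and put $B_n=(0\oplus(N_n-A_+))-\frac1nI$. Then $\|B_n\|\to0$ and $\cZ(A+B_n)=\emptyset$, so Lemma \ref{glue} applies to a subsequence. For instance, the Laplacian plus the identity on $L^2(\R^d;\C)$ is stabilized by an autonomous $C^1$ map with $f(0)=0$ and $Df(0)=0$, but by no map of order $\|x\|^{1+q}$.

For a general operator with $\Sigma=(0,\sigma_*]$, our construction uses the time variable. We do not know whether an autonomous stabilizing perturbation always exists.
\end{remark}

\end{document}
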